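\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\prob}{\mathrm{Pr}}
\newcommand{\eul}{\mathrm{e}}

\begin{document}
\title{Property B for random hypergraphs without the second moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s' 1964 construction of $k$-graphs that are not two colorable rests on a first moment bound for random $k$-graphs.
Duraj, Kozik and Shabanov showed, by the second moment method, that this bound is a sharp threshold when the number of vertices is superlinear and subexponential in $k$.
We give a short proof of their theorem that uses only averaging and a union bound.
We fix a coloring and delete its monochromatic edges.
What remains is likely to have a second proper coloring, far from the first one, and that coloring is likely to be proper for the deleted edges too.
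The same idea gives a short proof of their other result, on coloring random $k$-graphs efficiently.
\end{abstract}

\maketitle

\section{Introduction}

How few edges can a $k$-uniform hypergraph (a $k$-graph) have if it admits no proper two coloring?
For this minimum $m(k)$, Erd\H{o}s \cite{Erd1964} obtained the bound
\[
	m(k) \leq (1+o(1)) \frac{\eul \ln(2)}{4} k^2 2^{k}
\]
by placing random edges on about $k^2/2$ vertices until the expected number of proper colorings drops below one.
Duraj, Kozik and Shabanov \cite{DKS21} proved that uniformly random edges cannot do better: proper colorings survive almost up to that point.
They also gave an algorithm that finds one when the number of edges is smaller by a factor of order $k/\ln(k)$.

The standard tool for the existence of colorings is the second moment method.
Achlioptas and Moore \cite{AM2002} applied it for fixed $k$, and the proof in \cite{DKS21} adapts their calculation, as does the recent work of Ryn and Kozik \cite{RK26} on non-uniform hypergraphs.
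Frieze and Wormald \cite{FW05} used the same method for $k$-SAT with growing $k$.
For every fixed $k\geq 3$, Zakharov \cite{Zak26} has recently shown by other means that a limiting threshold for two colorability exists, but that argument does not determine its value.

Our proof comes from a different line of work.
It uses the \emph{planted model}, which Achlioptas and Coja-Oghlan \cite{ACO08} employed to study the geometry of solution spaces.
The plan of planting one object and then trading it for another one with small overlap is borrowed from the proofs of the spread lemma \cite{ALWZ21,FKNP21}.
We are closest to the version of Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ22}, which makes explicit the principle that a planted instance rarely has few solutions.
We are not aware of an earlier use of this plan to locate the threshold for two colorability.
No result of the cited papers is needed in the proofs below.

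\section{Main results}

Let $H_k(n,m)$ be a $k$-graph drawn uniformly from those with $m$ distinct edges on a given set of $n$ vertices.
As in \cite{DKS21}, the number $n=n(k)$ is even, limits are taken for $k\to\infty$, and \emph{a.a.s.} means with probability tending to $1$.
Throughout, $k$ is large enough.
A red-blue coloring of the vertices is \emph{proper} if no edge is monochromatic, and \emph{equitable} if each color is used $n/2$ times.
Put
\[
	M=\binom{n}{k}, \qquad A=2\binom{n/2}{k}, \qquad
	\varphi=\varphi(n,k)=2^{k-1}\frac{A}{M}\leq 1, \qquad \lambda=\frac{mA}{M}.
\]
An equitable coloring has $A$ monochromatic $k$-sets, and $\lambda$ is the expected number of edges among them.

\subsection{The threshold for two colorability}

\begin{theorem}[{\cite[Theorem 1]{DKS21}}]
\label{thm:main}
	Fix $\varepsilon>0$, and suppose that $n/k\to\infty$ and $\ln(n)=o(k)$.
	If $m=cn2^{k-1}$ with $c<(1-\varepsilon)\ln(2)/\varphi$, that is, if
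	\[
		\lambda<(1-\varepsilon)\,n\ln(2),
	\]
	then a.a.s. $H_k(n,m)$ has a proper two coloring.
\end{theorem}

The constant $\ln(2)$ is optimal.
Every coloring has at least $A$ monochromatic $k$-sets, so the expected number of proper colorings is at most $2^n\eul^{-\lambda}$.

We keep two things from the original proof: the restriction to equitable colorings, and the distinction between close and far pairs of them.
However, we never estimate the probability that two colorings are both proper.
Hence there is no sum over overlaps to be evaluated within a factor $1+o(1)$, and no study of the convexity or monotonicity of its terms.
It suffices to know the probability that \emph{one} coloring is proper, within a factor $2^{o(n)}$.
We also need no passage to a model with repeated edges.

\subsection{Finding a two coloring}

\begin{theorem}[{\cite[Theorem 2]{DKS21}}]
\label{thm:constructive}
	Fix $\alpha<1/2$, and suppose that $n/k\to\infty$ and $n\leq k^{O(1)}$.
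	If $m\leq 2\alpha\frac{n\ln(k)}{k}\varphi^{-1}2^{k-1}$, that is, if
	\[
		\lambda\leq 2\alpha\,\frac{n\ln(k)}{k},
	\]
	then a.a.s. a proper two coloring of $H_k(n,m)$ is found by an algorithm running in time $O(nkm)$.
\end{theorem}

The basic move of our algorithm, recoloring safe vertices of alternating colors, is taken from \cite{DKS21}.
The difference is that we do not try to repair the monochromatic edges, and in fact never look at them.
As in the proof of Theorem \ref{thm:main}, it is enough to get far from the initial coloring.

\section{Proof of Theorem \ref{thm:main}}

We begin with two elementary estimates.
First, a uniformly random $m$-subset of an $M$-element set misses $t$ given elements with probability
\begin{equation}
\label{eq:miss}
	\prod_{i=0}^{m-1}\left(1-\frac{t}{M-i}\right)
	\geq \left(1-\frac{t}{M-m}\right)^m
	= \exp\left(-(1+o(1))\frac{tm}{M}\right),
\end{equation}
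provided that $t$ and $m$ are $o(M)$.
In both theorems $m/M=\lambda/A=o(1)$, because $\lambda\leq n$ and $A\geq 2\binom{n/2}{2}$.
Also $A/M\leq 2^{1-k}=o(1)$.

Second, call two colorings \emph{$\delta$-far} if they differ on at least $\delta n$ vertices and agree on at least $\delta n$ vertices.
Otherwise call them \emph{$\delta$-close}.

\begin{observation}
\label{obs:far}
	If two equitable colorings are $\delta$-far, then at most $2A\eul^{-\delta k}$ sets of size $k$ are monochromatic in both.
\end{observation}
\begin{proof}
If the colorings differ on $d$ vertices, the four intersections of their color classes have sizes $d/2$ or $(n-d)/2$.
Each of them has at most $(1-\delta)n/2$ vertices, and so at most $(1-\delta)^k\binom{n/2}{k}\leq \eul^{-\delta k}A/2$ subsets of size $k$.
\end{proof}

Now let $H=H_k(n,m)$, and fix a constant $\delta\in(0,1/2)$ so small that $(\eul/\delta)^{\delta}\leq 2^{\varepsilon/2}$.
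The number of colorings $\delta$-close to a given one is at most
\[
	2\sum_{i\leq \delta n}\binom{n}{i}\leq 2(\eul/\delta)^{\delta n}\leq 2^{\varepsilon n/2+1}.
\]

\subsection{A second coloring}

An equitable coloring is \emph{lonely} in a hypergraph if it is proper and all proper equitable colorings are $\delta$-close to it.
No hypergraph has more than $2^{\varepsilon n/2+1}$ lonely colorings, since all of them are $\delta$-close to any one of them.
There are $\binom{n}{n/2}=2^{n-o(n)}$ equitable colorings, so by averaging we can fix one of them, $\sigma$, with
\[
	\prob[\sigma\text{ is lonely in }H]\leq 2^{-(1-\varepsilon/2)n+o(n)}.
\]
On the other hand, (\ref{eq:miss}) with $t=A$ gives
\[
	\prob[\sigma\text{ is proper for }H]\geq \eul^{-(1+o(1))\lambda}\geq 2^{-(1-\varepsilon)n-o(n)}.
\]
Dividing, we get
\begin{equation}
\label{eq:lonely}
	\prob[\sigma\text{ is lonely in }H \mid \sigma\text{ is proper for }H]\leq 2^{-\varepsilon n/2+o(n)}.
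\end{equation}

\subsection{Removing the conditioning}

Let $D$ be the set of edges of $H$ that are monochromatic in $\sigma$.
Form a hypergraph $G$ from $H$ by deleting $D$ and adding $|D|$ distinct new edges, chosen uniformly among the non-edges that are not monochromatic in $\sigma$.
(There are enough of them, as $m\leq M-A$.)
Whatever the value of $D$, the edges of $G$ form a uniformly random $m$-subset of the $k$-sets that are not monochromatic in $\sigma$.
Thus $G$ is \emph{independent of $D$}, and it is distributed as $H$ conditioned on $\sigma$ being proper.

By (\ref{eq:lonely}), a.a.s. $G$ has a proper equitable coloring that is $\delta$-far from $\sigma$.
Condition on any such $G$ and fix such a coloring $\tau$.
Every edge of $H$ belongs to $G$ or to $D$.
So $\tau$ is proper for $H$ unless $D$ contains one of the $k$-sets monochromatic in both $\sigma$ and $\tau$.
By Observation \ref{obs:far} there are at most $2A\eul^{-\delta k}$ of these sets, and by independence each of them still belongs to $D$ with probability $m/M$.
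Altogether,
\[
	\prob[H\text{ is not two colorable}]\leq 2^{-\varepsilon n/2+o(n)}+2\lambda\eul^{-\delta k}.
\]
Since $\lambda\leq n=\eul^{o(k)}$, this tends to $0$, and Theorem \ref{thm:main} is proved. \qed

\medskip
The argument works without change whenever $2k+4\leq n\leq \eul^{\delta k/2}$, which is a wider range than that of Theorem \ref{thm:main}.
In all of this range the probability of failure is exponentially small in $k$.

\section{Efficient coloring of random $k$-graphs}

We now prove Theorem \ref{thm:constructive}, again directly for $H=H_k(n,m)$.
This time the far coloring is reached by a walk instead of by counting.

\subsection{Procedure}

Fix $\beta\in(0,1)$ with $\beta>2\alpha$, and put $b=\lceil k^{\beta}\rceil$ and $s=\lceil n\ln(n)/k\rceil$.
As $\ln(n)=O(\ln(k))$, we have $sb=o(n)$.
Fix an equitable coloring $\sigma$ and disjoint blocks $B_1,\ldots,B_{2s}$ of $b$ vertices each, such that the odd blocks are red and the even blocks are blue.
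Let $W$ be the union of the blocks, so that $|W|=o(n)$.

A \emph{test} of a vertex $v$ inspects all $k$-sets that are not contained in $W$ and consist of $v$ and $k-1$ vertices whose current color is opposite to that of $v$.
The vertex is \emph{safe} if none of these sets is an edge.
The procedure is as follows.

\begin{quote}
	Start from $\sigma$.
	For $i=1,\ldots,2s$, test the vertices of $B_i$ in a fixed order until a safe one is found, and change its color; if there is none, declare failure.
	Return the final coloring $\tau$.
\end{quote}

There are at most $n$ tests, and each can be done in time $O(km)$ by scanning the edges.

\subsection{Analysis}

\begin{observation}
\label{obs:once}
	No $k$-set is inspected twice, and no $k$-set monochromatic in $\sigma$ is inspected at all.
\end{observation}
\begin{proof}
Suppose that the test of $v$ inspects $e$, and pick $z\in e\setminus W$.
At that moment $v$ and $z$ have different colors, and neither has been recolored.
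So they have different colors in $\sigma$ and during every earlier test.
But if an earlier test, of a vertex $u$, had inspected $e$, then $v,z\in e\setminus\{u\}$ would have had the same color.
\end{proof}

Since the blocks alternate, the color class opposite to a tested vertex has $n/2$ or $n/2-1$ elements.
Hence a test inspects at most
\[
	t=\binom{n/2}{k-1}=\frac{Ak}{n-2k+2}
\]
sets, and the whole run inspects at most $nt=O(kA)=o(M)$ sets.
At any moment, condition on which of the sets inspected so far are edges.
The remaining edges, at most $m$ in number, are then a uniformly random subset of the $(1-o(1))M$ uninspected sets.

\begin{observation}
\label{obs:nofail}
	The probability that failure is declared is $o(1)$.
\end{observation}
\begin{proof}
We have $tm/M=\lambda k/(n-2k+2)\leq(2\alpha+o(1))\ln(k)$.
By Observation \ref{obs:once} and by (\ref{eq:miss}), applied to the uninspected sets, each tested vertex is safe with probability at least $k^{-2\alpha-o(1)}$, whatever happened before.
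So the probability that some block yields no safe vertex is at most
\[
	2s\left(1-k^{-2\alpha-o(1)}\right)^{b}\leq n\exp\left(-k^{\beta-2\alpha-o(1)}\right)=o(1). \qedhere
\]
\end{proof}

\begin{observation}
\label{obs:proper}
	The probability that an improper coloring is returned is $o(1)$.
\end{observation}
\begin{proof}
Recoloring a safe vertex can make an edge monochromatic only if that edge lies in $W$.
So an edge monochromatic in $\tau$ either lies in $W$ or is monochromatic in $\sigma$ as well.
The expected number of edges of the first kind is
\[
	\frac{m}{M}\binom{|W|}{k}\leq\lambda\left(\frac{2|W|}{n}\right)^k=o(1).
\]
For the second kind, condition on a complete run that returns $\tau$.
This coloring is equitable and differs from $\sigma$ on exactly $2s=o(n)$ vertices, so the two are $(2\ln(n)/k)$-far.
By Observation \ref{obs:far}, at most $2A/n^2$ sets are monochromatic in both.
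None of them has been inspected, by Observation \ref{obs:once}, so each is an edge with conditional probability at most $2m/M$.
The expected number of such edges is therefore at most $4\lambda/n^2=o(1)$.
\end{proof}

Observations \ref{obs:nofail} and \ref{obs:proper} together give Theorem \ref{thm:constructive}.

\end{document}
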